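\documentclass[aps,prd]{revtex4}
\usepackage{amsmath,slashed}
\newcommand{\Li}{{\rm Li}_2}
\newcommand{\ep}{\epsilon}
\newcommand{\xb}{\bar x}
\newcommand{\tb}{\bar\tau}
\newcommand{\lb}{\bar\ell}
\begin{document}

\title{Complete leading-twist next-to-leading-order hard kernels for $B\to\pi$ form factors in $k_T$ factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the next-to-leading-order (NLO) hard kernels of the $B\to\pi$ form factors at leading twist in closed form. They include both leading-order diagrams, both two-parton $B$ meson wave functions, and the exact dependence on the pion momentum fraction $x_2$ and on the recoil energy. The dominant kernel, which multiplies $\phi_B^{(-)}$, had been studied in $k_T$ factorization only for $x_2\to0$, and in soft-collinear effective theory only at its leading pole. We show to all orders that its bare hard-collinear factor is a moment of the spectator-scattering jet function, and evaluate this moment at one loop. The usual subtraction of the two meson wave functions is found to count the soft-spectator region twice and to leave a double infrared pole. All poles cancel, for every $x_2$, once this overlap is removed.
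\end{abstract}

\maketitle

\section{INTRODUCTION}

In the perturbative QCD approach the $B\to\pi$ form factors are convolutions of $k_T$-dependent wave functions with hard kernels \cite{KLS}. The next-to-leading-order (NLO) kernel at leading twist was studied by Li, Shen and Wang \cite{LSW}, who later corrected a misprint and resummed the rapidity logarithms \cite{LSW2}. They kept one of the two leading-order (LO) diagrams, one of the two $B$ meson wave functions, and the leading power of the spectator momentum fraction $x_2$ in the pion. The twist-3 analysis \cite{CFYLX} made similar approximations. The typical value $x_2\sim0.3$ is not very small, so the omitted terms are needed.

More is known in collinear factorization and soft-collinear effective theory (SCET) \cite{BF01,BPS,BF03,LN04}. The one-loop hard coefficients of the weak current are available \cite{BFPS,BKY,BH}, as is the jet function that multiplies $\phi_B^{(+)}$ \cite{HBLN,BH,BY}. The dominant term, however, multiplies $\phi_B^{(-)}$ and has an end-point singularity. Its tree-level coefficient was found in \cite{BF01,LN04}. At one loop we know of no published result for this coefficient beyond the $1/\ep^2$ pole, given in Eq.~(4.6) of \cite{Bell26} (see also \cite{Boer}). For massive nonrelativistic bound states, the one-loop form factor \cite{Bell} and its all-order double logarithms \cite{Bell24,Bell26} have been obtained.

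In this paper we compute all the NLO kernels for the twist-2 pion and the two-parton $B$ meson wave functions, without expanding in $x_2$. The external partons are on shell, as in \cite{MW}, so the quark amplitudes are gauge invariant. We use reparametrization invariance \cite{RPI} to express the $\phi_B^{(-)}$ amplitude as a moment of the jet function. This moment is singular and probes terms of $O(\ep)$ that the published jet function does not contain. We therefore calculate that function in $4-2\ep$ dimensions. The resulting one-loop coefficient is Eq.~(\ref{K}).

We then subtract the effective diagrams for the wave functions. Contrary to \cite{LSW}, we find that the difference is not infrared finite, because each wave function contains the whole region in which the spectator is soft. The overlap must be removed, in the spirit of the zero-bin and end-point subtractions of \cite{MS,LiuN}. This gives the finite kernels in Eqs.~(\ref{H})--(\ref{Fp}). The treatment of the end points in $k_T$ factorization has been questioned on other grounds in \cite{DS}.

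Section II contains the quark diagrams, the effective diagrams and the hard kernels. Checks and the size of the new terms are discussed in Sec.~III, and we conclude in Sec.~IV.

\section{NLO CORRECTIONS}

We consider $\bar B^0\to\pi^+$ with massless light quarks and pion,
\begin{equation}
\langle\pi(P_2)|\bar u\gamma^\mu b|B(P_1)\rangle=f^+(P_1+P_2)^\mu+(f^0-f^+)\frac{m_B^2}{q^2}q^\mu,\qquad q=P_1-P_2 .
\end{equation}
Let $n,\bar n$ be null vectors with $n\cdot\bar n=2$, and let $P_1=m_Bv$, $v=(n+\bar n)/2$, $P_2=En$ and $2E=\eta m_B$. The spectator antiquark has momentum $k_1$ in the $B$ meson, with $n\cdot k_1=\omega=x_1m_B$, and momentum fraction $x\equiv x_2$ in the pion. We work at leading power in $x_1$, at fixed $\eta$ and arbitrary fixed $x\in(0,1)$, and identify $m_b$ with $m_B$. We use anticommuting $\gamma_5$, the $\overline{\rm MS}$ scheme at a scale $\mu$, and the notation
\begin{align}
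&Q^2=2E\omega,\quad L=\ln\frac{\mu^2}{xQ^2},\quad \xb=1-x,\quad \ell=\ln x,\quad \lb=\ln\xb,\quad \rho=1+\frac1x,\quad \rho_\ep=\rho-\ep,\nonumber\\
&C_X=C_F-\frac{C_A}{2},\quad \beta_0=\frac{11}{3}C_A-\frac23n_f,\quad c_0=-8C_F+\frac{76}{9}C_A-\frac{10}{9}n_f,\quad \hat\ep=\frac{\ep}{1-\ep}.
\end{align}
A bar on any other momentum fraction also denotes its complement. One-loop terms are quoted as coefficients of $\alpha_s/(4\pi)$.

At LO the spectator exchanges a gluon with the $b$ quark or the $u$ quark. The kernels multiplying $\phi_B^{(\mp)}$ in $f^i$, $i=+,0$, are \cite{LSW}
\begin{equation}
H_-^{i(0)}=h\,\rho\,C_i^{A(0)},\qquad H_+^{i(0)}=h\,C_i^{B(0)},\qquad
h=-\frac{2g^2C_F}{\eta\,(xQ^2+|{\bf k}_{1T}-{\bf k}_{2T}|^2)},\label{LO}
\end{equation}
with $C_+^{A(0)}=1$, $C_+^{B(0)}=2\eta-1$ and $C_0^{A(0)}=C_0^{B(0)}=\eta$. The NLO study in \cite{LSW} concerns the $1/x$ term of $\rho$. As in the final formula there, we keep $k_T$ in $h$ and evaluate the factor multiplying it at $k_T=0$.

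\subsection{NLO Quark Diagrams}

The loop integrals have hard, hard-collinear, soft and collinear regions. The hard region gives $f^i=\langle\pi|J^i|B\rangle/(2E)$ with \cite{BF03,BH,BY}
\begin{equation}
J^i=C_i^A\,\bar\chi h_v-\frac1{2E}\int_0^1d\tau\,C_i^B(\tau)\,\bar\chi\slashed{\cal A}_\tau h_v .\label{cur}
\end{equation}
Here $h_v$ is the heavy-quark field, $\chi=\frac14\slashed n\slashed{\bar n}W^\dagger u$, and $W$ is a Wilson line along $\bar n$. The field ${\cal A}^\mu_\tau$ is the component of ${\cal A}^\mu=W^\dagger[iD_\perp^\mu W]$ with momentum fraction $\tau$. The known coefficients are \cite{BF01,BFPS,BKY,BH}
\begin{align}
C_+^A&=1+\frac{\alpha_sC_F}{4\pi}\Big[-2\ln^2\frac{2E}{\mu}+5\ln\frac{2E}{\mu}-3\ln\eta-2\Li(1-\eta)-\frac{\pi^2}{12}-6\Big],\nonumber\\
C_0^A&=\eta\,C_+^A\Big[1+\frac{\alpha_sC_F}{4\pi}\Big(2+\frac{2\eta\ln\eta}{1-\eta}\Big)\Big],\nonumber\\
C_+^B&=-\frac\eta2C_{V2}^{B'}-C_{V3}^{B'},\qquad C_0^B=-\eta\Big[\Big(1-\frac\eta2\Big)C_{V2}^{B'}+C_{V3}^{B'}\Big].\label{hard}
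\end{align}
The functions $C_{V2}^{B'}=-2+O(\alpha_s)$ and $C_{V3}^{B'}=1-\eta+O(\alpha_s)$ are those in Eq.~(9) of \cite{BH}, with the variables $(x,u)$ of that paper set to $(\eta,\tb)$. Relative to their tree values, the bare $C^A_i$ and $C^B_i(x)$ have the poles
\begin{equation}
p_A=-C_F\Big[\frac1{\ep^2}+\frac1\ep\Big(\ln\frac{\mu^2}{4E^2}+\frac52\Big)\Big],\qquad
p_B=p_A+\frac2\ep\Big(C_F+C_X\frac{\lb}{x}\Big).\label{poles}
\end{equation}

The hard-collinear region is given by the matrix elements of $\bar\chi$ and $\bar\chi{\cal A}^\mu_\tau$ in massless QCD. They are taken between $\bar d(k_1)$ and the color-singlet pair $u(\xb P_2)\bar d(xP_2)$, projected with $\gamma_5\slashed P_2$. We now show that the second matrix element determines the first.

Suppose first that $k_1\parallel\bar n$, so that the spectator spinor obeys $\bar v_s\slashed{\bar n}=0$. The projector joins the two fermion lines into one string. Apart from $\gamma_5$ it has an even number of Dirac matrices, and it ends in $\slashed{\bar n}\slashed n$. Only the vectors $n$ and $\bar n$ are available. At any order, therefore,
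\begin{equation}
\langle\bar\chi\rangle=0,\qquad
\langle\bar\chi{\cal A}_\tau^\mu\rangle\propto\frac{g^2C_F}{xQ^2}\,J(\tau,x)\,\bar v_s\gamma_5\slashed P_2\gamma_\perp^\mu,\qquad
J=\delta(\tau-x)+\frac{\alpha_s}{4\pi}j+\cdots,\label{J}
\end{equation}
which defines the bare jet function $J$.

For an on-shell $k_1$ with $k_{1\perp}\neq0$, Eq.~(\ref{J}) holds for the fields built with $\bar n'=2k_1/\omega$. We return to $\bar n=\bar n'+\Delta$ by expanding in $\Delta=-2k_{1\perp}/\omega$. Each order costs a factor $\sqrt{x_1}$ for hard-collinear momenta, so the first order suffices. Varying $\bar n\cdot DW=0$ gives $W^\dagger\delta W=-(i\bar n\cdot\partial)^{-1}\Delta\cdot{\cal A}$. Varying the projector in $\chi$ brings in the small component of $W^\dagger u$. By the Dirac equation this equals $-(2i\bar n\cdot\partial)^{-1}\slashed{\bar n}(i\slashed\partial_\perp+\slashed{\cal A})\chi$. The derivative term drops out, since $P_2-k_1$ lies in the plane of $n$ and $\bar n'$. Hence
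\begin{equation}
\langle\delta\bar\chi\rangle=\frac1{2E}\int_0^1d\tau\Big\langle\bar\chi\Big(\frac{\Delta\cdot{\cal A}_\tau}{\tau}+\frac12\slashed{\cal A}_\tau\slashed\Delta\Big)\Big\rangle .
\end{equation}
We insert Eq.~(\ref{J}) and use $\gamma_\perp^\mu\gamma_{\perp\mu}=2-2\ep$. The relations $\bar v_s\slashed k_1=0$ and $\slashed vu_b=u_b$ imply $\bar v_s\gamma_5\slashed n\slashed\Delta u_b=-2\bar v_s\gamma_5\slashed{\bar n}u_b$. The amplitude becomes
\begin{equation}
\langle J^i\rangle\propto\frac{g^2C_F}{xQ^2}\int_0^1d\tau\,J(\tau,x)\Big[\Big(\frac1\tau+1-\ep\Big)C_i^A\,\bar v_s\gamma_5\slashed{\bar n}u_b+(1-\ep)\,C_i^B(\tau)\,\bar v_s\gamma_5\slashed nu_b\Big].\label{id}
\end{equation}
This identity holds for the bare coefficients to all orders. The two spinor products are the tree matrix elements of the operators defining $\phi_B^{(-)}$ and $\phi_B^{(+)}$. At LO it reproduces Eq.~(\ref{LO}), with $\rho\to\rho_\ep$. The overall factor $1-\ep$ of the second term is shared by its subtractions and will be dropped.

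We compute $j$ in the gauge $\bar n\cdot A=0$, with $k_1\parallel\bar n$, using light-cone rules \cite{LB}. Let $\sigma^i$ be Euclidean Dirac matrices in $2-2\ep$ dimensions. To a line with fraction $z$ and transverse momentum ${\bf p}$ we assign ${\bf w}={\bf p}/z$. The quark-gluon vertex and the vertex for $a(i)\to b(k)\,c(m)$ among gluons are
\begin{equation}
\sigma\!\cdot\!({\bf w}_g-{\bf w}_{\rm left})\,\sigma^i+\sigma^i\,\sigma\!\cdot\!({\bf w}_g-{\bf w}_{\rm right}),\qquad
2\Big(z_b\delta^{ik}w^m+z_c\delta^{im}w^k-\frac{z_bz_c}{z_a}\delta^{km}w^i\Big),
\end{equation}
where ${\bf w}={\bf w}_c-{\bf w}_b$ in the latter. Gluon and quark propagators are $1/p^2$ and $z/p^2$. An instantaneous quark gives $\sigma^i\sigma^k/z$. An instantaneous gluon gives $4/z^2$, times the mean fraction of a gluon line to which it attaches. The incoming spectator couples only through $\sigma^i$.

Let $l=(\tau,l^-,{\bf l})$ be the momentum of the gluon leaving the operator, with $l^2=\tau l^--{\bf l}^2$. From now on $z=\tau-x$ and $y=\xb-\tau$. Five diagrams have support at $\tau\ne x$. The gluon $l$ is absorbed by the $u$ quark before (a) or after (b) the emission of the LO gluon, or it enters a three-gluon vertex (c). The other two are the ladder (d) and the crossed ladder (e). Their sum is
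\begin{equation}
\int_{\bf l}\int\frac{i\,dl^-}{2\pi}\frac{\tb}{d_1d_2}(X_a+\cdots+X_e),\qquad
\int_{\bf l}\equiv\frac{(\mu^2e^{\gamma_E})^\ep}{\Gamma(1-\ep)}\int_0^\infty\frac{d{\bf l}^2}{({\bf l}^2)^\ep},
\end{equation}
where $d_1,\dots,d_6$ are the squares of $l$, $P_2-k_1-l$, $\xb P_2-l$, $l+k_1$, $xP_2-k_1-l$ and $xP_2-l$. After averaging over the direction of ${\bf l}$, the rules give
\begin{align}
X_a&=2C_F(1-\ep),\qquad
X_b=\frac{2C_X}{y}\Big[\frac{{\bf l}^2(y^2+\ep\xb\tb+\ep\hat\ep y)}{\tau\tb\,d_3}+\ep\Big],\nonumber\\
X_c&=-\frac{C_A}{z^2}\Big[\frac{{\bf l}^2(\tau^2\tb+x^2\xb+\hat\ep z^2)}{\tau\tb\,d_5}+\tau+x\Big],\nonumber\\
X_d&=\frac{2C_Fx\tau Q^2}{z^2d_4}\Big[\frac{{\bf l}^2(\tau\tb+x\xb+\ep z^2)}{\tau\tb\,d_5}+2\Big],\qquad
X_e=\frac{2C_XxQ^2\,{\bf l}^2\,[x\xb-(\hat\ep-\ep\tau)z]}{z\,\tau\tb\,d_5d_6}.
\end{align}
For (b) with $\tau>\xb$, and for (c)--(e) with $\tau>x$, we take the residue at $d_2=0$, which is alone in its half plane. Otherwise we take the residue at $d_1=0$; the accompanying residue at $d_4=0$ in (d) is scaleless. Partial fractions in ${\bf l}^2$ reduce all terms to
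\begin{equation}
I(A)=\int_{\bf l}\frac1{{\bf l}^2+AQ^2}=\Gamma(\ep)\Big(\frac{\mu^2e^{\gamma_E}}{AQ^2}\Big)^\ep .
\end{equation}
With $\kappa=\hat\ep-\ep x$, the result is, exactly in $\ep$,
\begin{align}
j&=j_0\,\delta(z)+j_1I(\tau\tb)+\theta(-z)\,j_2\,I\Big(\frac{\tau|z|}{x}\Big)+\theta(z)\,j_3\,I\Big(\frac{\tb z}{\xb}\Big)+\theta(-y)\,j_4\,I\Big(\frac{\tb|y|}{x}\Big),\label{j}\\
j_1&=2C_F\tb\Big(\frac x\xb+\ep-\frac{\kappa}{\tau\xb}\Big),\qquad
j_2=\frac{2}{x\xb}\Big[C_F\Big(\frac{\kappa|z|}{\tau}-\tb\Big)+C_X\Big(\kappa-\frac{\tau\tb}{|z|}\Big)\Big],\nonumber\\
j_3&=-2C_X\Big(\frac{x}{\tau z}-\frac{\hat\ep-\ep\tau}{\tau\xb}\Big),\qquad
j_4=2C_X\frac{y^2+\ep\xb\tb+\ep\hat\ep y}{x\xb\tau}.\nonumber
\end{align}
The unregulated $1/z$ singularities of individual diagrams have cancelled. Those that remain have the form $|z|^{-1-\ep}$.

To write $j_0$ and the moments of $j$, we define
\begin{equation}
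\int_0^1dt\,f(t)\,I(xt\bar t)=N\langle f\rangle,\qquad
N=e^{\ep(L+\gamma_E)}\frac{\Gamma(1+\ep)\Gamma^2(1-\ep)}{\Gamma(1-2\ep)}=e^{\ep L}\Big(1-\frac{\pi^2\ep^2}{12}+\cdots\Big).
\end{equation}
The integrals needed are
\begin{align}
&a_0=\langle1\rangle=\frac1{\ep(1-2\ep)},\quad
a_1=\Big\langle\frac{\bar t}{t}\Big\rangle=-\frac1{\ep^2}-a_0,\quad
a_2=\Big\langle\frac{\bar t}{t^2}\Big\rangle=\frac{1-\ep}{\ep^2(1+\ep)},\quad
\langle t\bar t\rangle=\frac{(1-\ep)a_0}{6-4\ep},\nonumber\\
&Y(x)=\Big\langle\frac{\xb}{x+\xb t}\Big\rangle=-\frac\ell\ep+2\Li(\xb)+\frac{\ell^2}2,\qquad
Z(x)=\Big\langle\frac1{(x+\xb t)^2}\Big\rangle=\frac1{x\ep}-\frac{(1+x)\ell}{x\xb}.
\end{align}
Terms of $O(\ep)$ are omitted in the second line and below. The gluon loop, the quark loop, and the non-Abelian and Abelian corrections to the spectator vertex give, in this order,
\begin{align}
\frac{j_0}N&=\Big\langle-2C_A\Big(\frac t{\bar t}+\frac{\bar t}t+t\bar t\Big)-n_f\Big(1-\frac{2t\bar t}{1-\ep}\Big)+C_A\Big(\frac{1+\bar t}t+\frac1{\bar t}-\bar t\Big)+2C_X\Big(\frac{t^2}{\bar t}-\ep\Big)\Big\rangle\nonumber\\
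&=J_0-\frac{4C_X}{\ep^2},\qquad J_0=\frac{2C_F}{\ep^2}+\frac{\beta_0-3C_F}{\ep}+c_0 .
\end{align}

Equation (\ref{id}) requires $M_0=\int d\tau\,j$ and $M_{-1}=\int d\tau\,j/\tau$. As $\tau\to0$ the $1/\tau$ terms of $j_1$ and $j_2$ cancel, and
\begin{equation}
j\to 2I(\tau)\Big\{\frac{C_X\kappa}{x\xb}-C_F\Big[\frac{1+\ep}x+(1-\ep)^2\Big]\Big\}.
\end{equation}
Thus $M_{-1}$ exists for $\ep<0$, and its end-point pole turns $O(\ep)$ terms of $j$ into finite contributions. We substitute $\tau=t$, $xt$, $x+\xb t$ and $\xb+xt$ in the terms with $j_1,\dots,j_4$, respectively. Their contributions to $M_0/N$ are
\begin{align}
j_1:&\quad 2C_Fx^\ep\big[(x/\xb+\ep)a_0/2-\kappa a_1/\xb\big],\nonumber\\
j_2:&\quad (2/\xb)\big\{C_F[\kappa a_1-(1-x/2)a_0]+C_X[\xb/\ep^2+(\kappa+1-3x/2)a_0]\big\},\nonumber\\
j_3:&\quad 2C_X(x/\xb)^\ep\big[1/\ep^2+(1+\hat\ep/\xb)Y(x)-\ep a_0\big],\nonumber\\
j_4:&\quad 2C_X\big[(\xb+\ep)Y(\xb)/x-(1-3x/2)a_0/\xb-\ep a_0\big],
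\end{align}
and those to $M_{-1}/N$ are
\begin{align}
j_1:&\quad 2C_Fx^\ep\big[(x/\xb+\ep)a_1-\kappa a_2/\xb\big],\nonumber\\
j_2:&\quad [2/(x\xb)]\big\{C_F[1/\ep^2+xa_0+\kappa a_2]+C_X[(\xb-\kappa)/\ep^2-xa_0]\big\},\nonumber\\
j_3:&\quad 2C_X(x/\xb)^\ep\big[1/(x\ep^2)+(1/x-\ep/\xb)Y(x)+(\xb+\hat\ep)Z(x)\big],\nonumber\\
j_4:&\quad 2C_X\big[(\xb+\ep)Z(\xb)-(2+\ep)Y(\xb)/x+a_0/\xb\big].
\end{align}
Adding the $j_0$ term, we obtain
\begin{align}
\frac{M_0}N&=J_0+C_F\Big[-\frac2\ep-3+\frac{2-x}\xb\ell\Big]+2C_X\Big[-\frac\lb{x\ep}+U(x)\Big],\label{M0}\\
U(x)&=\frac{\lb^2}{2x}-\frac\lb x-\frac\ell\xb-1+\frac{2\xb}x\Li(x)+2\Li(\xb),\nonumber\\
\frac{M_{-1}}N&=\frac{J_0}x+2C_F\Big[\frac\rho{\ep^2}+\frac1\ep\Big(\frac\xb x-\frac{x\ell}\xb\Big)+3-\frac1x-\frac{x\ell^2}{2\xb}-\frac{2-x}\xb\ell\Big]\nonumber\\
&\quad+2C_X\Big[\frac\lb{x\ep}-\frac{\lb^2}{2x}+\frac{2\Li(\xb)-4\Li(x)}x-2\ell+\frac\ell\xb-\frac{2\xb}x\lb\Big].
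\end{align}
The bare hard-collinear factor of the $\phi_B^{(-)}$ term is then $\rho_\ep+\alpha_sK/(4\pi)$, where $K=M_{-1}+(1-\ep)M_0$ is
\begin{align}
\frac KN&=\rho_\ep\Big[\frac{4C_F}{\ep^2}+\frac{\beta_0-C_F}\ep+c_0-2C_F\Big]-\frac{2C_F}\ep\Big(2+\frac{x\ell}\xb\Big)+C_F\Big[9-\frac{x\ell^2+(2-x)\ell}\xb\Big]\nonumber\\
&\quad+2C_X\Big\{2\rho\big[\Li(\xb)-\Li(x)\big]-1-2\ell-\frac{2\xb}x\lb\Big\}.\label{K}
\end{align}

The collinear region is scaleless. The soft region is the convolution of the LO kernels at $k_T=0$ with the bare one-loop $B$ meson distribution amplitudes \cite{LN04}. The three-parton soft operator does not contribute for our external state, because its one-loop integrands are odd in a relative transverse momentum.

\subsection{NLO Effective Diagrams}

We use the wave-function operators of \cite{LSW} in the Feynman gauge, but keep their Wilson lines on the light cone. To regulate the light-cone singularities, we require a gluon attached to a Wilson line to carry a momentum fraction larger in magnitude than $\nu_1$ in the $B$ meson, or $\nu_2$ in the pion. Powers of $\nu_{1,2}$ are dropped. These parameters specify the scheme, as $\zeta_{1,2}$ do in \cite{LSW}. The convolutions are normalized like $K$ and $M_0$, and we define
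\begin{equation}
\lambda=\ln\frac{x_1}{\nu_1},\qquad \gamma_\pi=\ln\frac{x\xb}{\nu_2^2}-\frac32,\qquad T=e^{\ep L}\Big(\frac1{\ep^2}+\frac{\pi^2}{12}\Big).
\end{equation}

In the pion, the diagrams that change the spectator variables to $(x',{\bf l})$ give $2C_FV_\pi/{\bf l}^2$ in the measure $\int dx'\int_{\bf l}$. Here
\begin{equation}
V_\pi=\theta(x-x')\frac{x'}x\Big(\frac1{x-x'}+1-\ep\Big)+\theta(x'-x)\frac{\xb'}\xb\Big(\frac1{x'-x}+1-\ep\Big)
\end{equation}
is the kernel of \cite{LB} in $4-2\ep$ dimensions, with $\int dx'V_\pi=\gamma_\pi-\ep/2$. The other diagrams are scaleless and leave the ultraviolet counterterm $2C_F\gamma_\pi/\ep$. The transverse integral with $h$ is $\int_{\bf l}[{\bf l}^2({\bf l}^2+x'Q^2)]^{-1}=-I(x')/(x'Q^2)$. An LO kernel proportional to $x^{-p}$ therefore leads to
\begin{align}
R_p&=\int_0^1dx'\,V_\pi\big[(x/x')^{p+\ep}-1\big]\nonumber\\
&=\psi(2)-\psi(2-p-\ep)+x(1-\ep)\Big(\frac1{2-p-\ep}-\frac12\Big)+\int_x^1dx'\,V_\pi\big[(x/x')^{p+\ep}-1\big].
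\end{align}
The last integral can be expanded in $\ep$ before integration, which gives
\begin{align}
R_1&=\frac32+\ell+\ep\Big[\frac{\pi^2}6-\Li(\xb)+\frac12\Big],\nonumber\\
R_2&=-\frac{1+x}\ep+\frac12+2x+\ell+\frac{x^2\ell}\xb+\ep\Big[\frac{\pi^2}6-\Li(\xb)+\frac{x^2\ell^2}{2\xb}+\frac{x(1-2x)\ell}\xb+\frac32-2x\Big].\label{R}
\end{align}
The $\phi_B^{(+)}$ kernel involves $R_1$, and the $\phi_B^{(-)}$ kernel involves $R_2/x+(1-\ep)R_1$. Including the counterterm, the convolutions $H^{(0)}_\pm\otimes\Phi_\pi^{(1)}$ are
\begin{align}
\Sigma_\pi^+&=-2C_F\Big[\Big(\frac1\ep+L\Big)\Big(\frac32+\ell\Big)+\gamma_\pi L+\frac{\pi^2}6-\Li(\xb)\Big],\\
\Sigma_\pi^-&=2C_F\rho_\ep T-2C_F\Big(\frac1\ep+L\Big)\Big[2+\frac{x\ell}\xb+\rho_\ep\Big(\frac12+\ell\Big)\Big]\nonumber\\
&\quad-2C_F\rho\Big[\gamma_\pi L+\frac{\pi^2}6-\Li(\xb)+1\Big]-C_F\Big[\frac{x\ell^2+2(1-2x)\ell}\xb-8\Big].\label{Spi}
\end{align}

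For the $B$ meson we need $\Sigma_B^\pm$, defined as $\Phi_B^{(1)}\otimes H_\pm^{(0)}$ minus the soft region of the quark diagrams. The bare wave function enters this difference multiplied by $h({\bf l})-h(0)$, so only its tail at large ${\bf l}^2$ matters at leading power. Let $l$ now be the spectator momentum, and $s=n\cdot l/\omega$. The tail is $2C_FV_B^\pm/{\bf l}^2$ with
\begin{equation}
V_B^+=\frac{\theta(s-1)}{s-1}+\theta(1-s)\frac s{1-s},\qquad
V_B^-=\frac{\theta(s-1)}{s-1}+\theta(1-s)\Big[\frac{s}{(1-\ep)(1-s)}+1\Big].
\end{equation}
The first terms come from the gluon joining the $b$ quark to the Wilson line, and the second from the gluon joining the spectator to it. For $V_B^-$ the latter diagram contains $\bar v_s\slashed n\slashed l_\perp\slashed{\bar n}/|{\bf l}-s{\bf k}_{1T}|^2$. The angular average replaces $\slashed l_\perp$ by $s\slashed k_{1\perp}/(1-\ep)$, and $\bar v_s\slashed n\slashed k_{1\perp}\slashed{\bar n}=2\omega\bar v_s\slashed{\bar n}$. The last term of $V_B^-$ is the exchange between the spectator and the $b$ quark. Its numerator $\slashed v\slashed l\slashed{\bar n}\to\bar n\cdot l\,\slashed{\bar n}$ cancels the heavy-quark propagator. For $V_B^+$ this exchange is power suppressed.

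The two remaining vertex diagrams have the ultraviolet poles $-C_F[1/\ep^2+(\ln(\mu^2/\omega^2)+2\lambda)/\ep]$ for the $b$ quark and $-2C_F(\lambda-1)/\ep$ for the spectator. The self-energies add $C_F/(2\ep)$. The counterterm removes the sum of these poles. Up to $O(\ep^2)$, the integral $\int ds\,V_B^\pm s^{-1-\ep}$ equals $2\lambda$ for the upper sign and $-1/\ep+(2+\ep)\lambda$ for the lower. Therefore
\begin{equation}
\Sigma_B^+=C_F\Big[\frac1{\ep^2}+\frac1\ep\Big(\ln\frac{\mu^2}{\omega^2}-\frac52\Big)-4\lambda L\Big],\qquad
\Sigma_B^-=\rho_\ep\big[\Sigma_B^++2C_F(T-\lambda)\big].\label{SB}
\end{equation}

\subsection{NLO Hard Kernels}

We add the hard poles and the coupling counterterm to the hard-collinear terms, and subtract the effective diagrams. For $\phi_B^{(+)}$ the combination
\begin{equation}
F_+=M_0+p_B-\beta_0/\ep-\Sigma_B^+-\Sigma_\pi^+
\end{equation}
is finite, as follows from Eqs.~(\ref{poles}) and (\ref{M0}) with $2E\omega=Q^2$. For $\phi_B^{(-)}$, Eqs.~(\ref{K}), (\ref{Spi}) and (\ref{SB}) give instead
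\begin{equation}
K+\rho_\ep(p_A-\beta_0/\ep)-\Sigma_B^--\Sigma_\pi^-=-2C_F\rho_\ep\frac{e^{\ep L}}{\ep^2}+\text{finite}.\label{left}
\end{equation}

The remaining pole can be traced in the integrands. Consider an on-shell spectator between two gluon exchanges, with fractions $s$ and $r=x'/x$, so that ${\bf l}^2=srxQ^2$. The $B$ meson convolution for $s\to0$ and the pion convolution for $r\to0$ reduce, respectively, to
\begin{equation}
2C_F\rho_\ep\int\frac{ds}s\int_{\bf l}\frac1{{\bf l}^2(1+r)},\qquad
2C_F\rho_\ep\int\frac{dr}r\int_{\bf l}\frac1{{\bf l}^2(1+s)}.
\end{equation}
These coincide when $s$ and $r$ are both small, so that region has been subtracted twice. Their overlap is $\rho_\ep S$, with
\begin{equation}
S=2C_F\int_0^\infty\frac{ds}s\int_{\bf l}\frac1{{\bf l}^2(1+s)(1+r)}
=\frac{2C_Fe^{\ep(L+\gamma_E)}}{\Gamma(1-\ep)}\frac{\pi^2}{\sin^2\pi\ep}
=2C_Fe^{\ep L}\Big(\frac1{\ep^2}+\frac{\pi^2}4\Big).\label{S}
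\end{equation}
The poles of $S$ come from $s,r\to0$ and are infrared. The eikonal denominators are far from zero there, so the poles do not depend on $\nu_{1,2}$. They are exactly those missing in Eq.~(\ref{left}). The NLO kernel is accordingly defined from the quark diagrams $G_-^{(1)}$ by
\begin{equation}
H_-^{(1)}=G_-^{(1)}-\Phi_B^{(1)}\otimes H_-^{(0)}-H_-^{(0)}\otimes\Phi_\pi^{(1)}+S\,H_-^{(0)}.\label{def}
\end{equation}

Collecting the finite terms, we arrive at the hard kernels through NLO,
\begin{equation}
H_-^i=h\,\frac{1+x}x\,C_i^A\Big(1+\frac{\alpha_s}{4\pi}F_-\Big),\qquad
H_+^i=h\,C_i^B(x)\Big(1+\frac{\alpha_s}{4\pi}F_+\Big),\label{H}
\end{equation}
with the coefficients of Eq.~(\ref{hard}) and
\begin{align}
F_c&=\beta_0L+c_0+C_F\Big[L^2+L\Big(2\ln\frac{x^2\xb}{\nu_2^2}+4\lambda-3\Big)+\frac{\pi^2}6-2\Li(\xb)\Big],\\
F_-&=F_c+2C_F\lambda+4C_X\big[\Li(\xb)-\Li(x)\big]\nonumber\\
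&\quad+\frac x{1+x}\Big[C_F\Big(1-\frac{3x\ln x}\xb\Big)-2C_X\Big(1+2\ln x+\frac{2\xb}x\ln\xb\Big)\Big],\label{Fm}\\
F_+&=F_c+C_F\Big[\frac{2-x}\xb\ln x-2L-3\Big]+2C_X\Big[U(x)-\frac{L\ln\xb}x\Big].\label{Fp}
\end{align}
For $F_+$ the collinear ingredients were known \cite{BH,BY}, and only the conversion to $k_T$ factorization is new. The kernel $F_-$ rests on Eq.~(\ref{K}).

\section{CHECKS AND ESTIMATES}

We first compare Eq.~(\ref{j}) with the bare jet functions in Eqs.~(22)--(24) of \cite{BH}. Our projector maps their three Dirac structures to $1$, $2(1-\ep)$ and $2\ep(1-2\ep)$. With their $u=\xb$ and $v=\tb$, the color-singlet combination, normalized to its tree value, agrees with $j$ through $O(\ep^0)$. The leading pole $4C_F\rho/\ep^2$ of $K$ agrees with Eq.~(4.6) of \cite{Bell26}.

The single poles provide a second check. The terms $C_X\lb/(x\ep)$ cancel between $M_{-1}$ and $M_0$. They must do so, because the effective diagrams and $p_A$ involve only $C_F$. The $x$-dependent poles left in $K$ are matched by the separately computed $R_1$ and $R_2$.

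The finite part can be tested without using Eq.~(\ref{id}). For $C_A=n_f=0$ and $x\to0$, the $b$ and $u$ lines are both eikonal, and the $O(k_{1\perp})$ amplitude can be computed directly in the Feynman gauge. Relative to LO, the spectator vertex correction is $C_FN(-2/\ep^2-3/\ep-8)$. For two-gluon exchange with spectator momentum $l$, the Dirac string and the eikonal factors combine into
\begin{equation}
\frac{1}{\bar n\cdot(xP_2-l)}\Big[2\slashed{\bar n}+\frac{\slashed n\slashed l_\perp\slashed{\bar n}}{\omega-n\cdot l}\Big].
\end{equation}
With Feynman parameters $\alpha,\beta$ for the two gluons, this contribution is
\begin{align}
&2C_Fe^{\ep(L+\gamma_E)}\Gamma(1+\ep)\int_{\alpha+\beta<1}d\alpha\,d\beta\Big[\frac{(\alpha\beta)^{-1-\ep}}{\bar\beta}+\int_0^\infty\frac{(1+\ep)\,\alpha\,dr}{(\alpha\beta+r)^{2+\ep}(\bar\alpha\bar\beta+r)}\Big]\nonumber\\
&\qquad=C_FN\Big[\frac4{\ep^2}+\Big(\frac2{\ep^2}+\frac2\ep-2+\frac{2\pi^2}3\Big)\Big].
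\end{align}
The total, $C_FN(4/\ep^2-1/\ep-10+2\pi^2/3)$, is the limit of $xK$ from Eq.~(\ref{K}).

The constants in $F_-$ depend on the scheme and cannot be compared directly with those of \cite{LSW}. Two differences are independent of it. First, the collinear logarithm in the pion convolution of \cite{LSW} has the coefficient $3+2\ln x_2$. This is $2R_1$ at $\ep=0$, and it belongs to a kernel proportional to $1/x_2$. The kernel considered there is proportional to $1/x_2^2$ and requires $R_2$, whose pole signals the soft-spectator region. Second, the NLO kernel of \cite{LSW} is proportional to $P_2^\mu$, so it corrects $f^+$ and $f^0$ by the same factor. The known ratio $C_0^A/C_+^A$ \cite{BF01}, which Eq.~(\ref{H}) contains, shows that the corrections differ for $\eta<1$, even as $x_2\to0$.

Finally we evaluate the terms that a small-$x_2$ expansion omits. For $N_c=3$, $n_f=4$ and $\mu^2=xQ^2$, Eq.~(\ref{Fm}) becomes
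\begin{equation}
F_-=\frac{92}9-\frac{\pi^2}3+\frac83\lambda+\delta F(x),\qquad \delta F(0)=0 .
\end{equation}
The constant is $6.9$, while $\delta F=1.3$, $3.3$ and $5.1$ at $x=0.1$, $0.3$ and $0.5$. For $\alpha_s=0.35$, the term $\delta F$ in our scheme is $9\%$ of the LO kernel at $x=0.3$ and $14\%$ at $x=0.5$. In addition, the NLO factor now multiplies both LO diagrams, which enlarges the correction by a factor $1+x$.

\section{CONCLUSION}

We have obtained the NLO hard kernels of $f^+$ and $f^0$ for the twist-2 pion and both two-parton $B$ meson wave functions, with exact dependence on $x_2$ and $\eta$. The calculation rests on the all-order identity in Eq.~(\ref{id}), which reduces the $\phi_B^{(-)}$ amplitude to a moment of the jet function. It gives the complete one-loop coefficient, Eq.~(\ref{K}), which also enters the bare SCET factorization formula for the soft-overlap form factor. A two-loop jet function with its end-point behavior would give the next order in the same way.

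The standard $k_T$ subtraction yields a finite kernel for $\phi_B^{(+)}$, but for $\phi_B^{(-)}$ it needs the overlap term in Eq.~(\ref{def}). We have established this at one loop and do not claim an all-order factorization theorem. The overlap is a long-distance quantity. A hadronic prediction therefore needs either a nonperturbative definition of it or a demonstration that Sudakov effects suppress it, and we have not quoted values of the form factors. Twist-3 pion and three-parton wave functions have not been treated here.

\end{document}
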